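# A short proof of the Erdős–Pósa theorem for 2-connected labelled minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruhn, Joos and Schaudt characterised the 2-connected labelled graphs whose expansions have the Erdős–Pósa property. Their proof of sufficiency rests on a flat wall theorem for doubly group-labelled graphs. We give a short proof from the grid theorem and Menger's theorem, and we replace their two counterexample constructions by one. The argument allows several labels per vertex, and in that setting it adds a missing case to their characterisation.

## 1. Introduction

### The theorem

Graphs are finite and simple. In a *labelled* graph each vertex $v$ carries a finite, possibly empty, set $\ell(v)$ of labels.

Let $H$ be a 2-connected labelled graph. An *$H$-expansion* in a labelled graph $G$ is a subgraph consisting of disjoint trees $T_v$, for $v\in V(H)$, and one $T_u$–$T_v$ edge, called a *link*, for each $uv\in E(H)$. We require:

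> **(L)** For any two distinct links at $T_v$, the path in $T_v$ between their ends contains every label in $\ell(v)$.

We also require every leaf of $T_v$ to be an end of a link. The definition in [1] permits other leaves, but pruning them changes neither packing nor covering numbers.

With this convention **every expansion $M$ is 2-connected**. Indeed, if $x\in V(T_v)$, then $M-T_v$ is connected, and every component of $T_v-x$ contains a leaf of $T_v$ and so has a link to $M-T_v$.

For a family $\mathcal F$ of subgraphs, let $\nu(\mathcal F)$ be the maximum number of disjoint members, and let $\tau(\mathcal F)$ be the minimum size of a vertex set meeting all members. The $H$-expansions have the *Erdős–Pósa property* if there is a function $f$ such that, for the family of $H$-expansions in any labelled graph, $\nu<k$ implies $\tau\le f(k)$. A subgraph is *simply-labelled* if at most one label occurs in it.

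**Theorem 1** (Bruhn, Joos and Schaudt [1]). *Let $H$ be a 2-connected labelled graph with at most one label per vertex. The $H$-expansions have the Erdős–Pósa property if and only if $H$ has a plane embedding whose outer cycle $C$ contains all labelled vertices and has two simply-labelled subpaths covering $V(C)$.*

We prove a version with no restriction on the labels. Suppose $H$ is embedded with all labelled vertices on its outer cycle $C$. Go round $C$, and at each vertex $v$ write down $d_H(v)-1$ *lists*, each an ordering of $\ell(v)$. Call $H$ *segregated* if the embedding and the lists can be chosen so that the resulting cyclic word is $\alpha^p\beta^q$, for some labels $\alpha\ne\beta$ and some $p,q\ge0$.

**Theorem 2.** *Let $H$ be a 2-connected labelled graph. The $H$-expansions have the Erdős–Pósa property if and only if $H$ is segregated.*

If each vertex has at most one label, the word is the sequence of labels on $C$ with some letters repeated in place. It has the form $\alpha^p\beta^q$ exactly when two simply-labelled subpaths cover $V(C)$. So Theorem 2 contains Theorem 1.

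### Previous proofs and related work

The unlabelled case is due to Robertson and Seymour [8]. Cycles through one prescribed set were treated by Kakimura, Kawarabayashi and Marx [4], and cycles through two by Huynh, Joos and Wollan [3].

The proof of sufficiency in [1] applies the structure theorem of [3], which extends the flat wall theorem to graphs labelled by two groups. It then treats each outcome: a labelled clique minor, a labelled wall, and walls with one or two linkages. The proof of necessity uses two constructions and an auxiliary parameter, label homogeneity.

Recently Bruhn, Joos and Ulmer [2] showed how to attach paths through prescribed sets to a subwall, which offers an alternative to [3]. They start from the Gallai-type path packing theorem of [4], and then reroute the paths, make them disjoint and sort them.

Protopapas, Thilikos and Wiederrecht [6] characterised the Erdős–Pósa property for colourful minors. That is a different relation, since there a label may lie anywhere in a branch set.

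### What is new

Our proof uses no flat wall theorem, no clique minors, no Gallai-type theorem and no classification of linkages. Sufficiency comes from three short arguments.

1. By submodularity, we greedily choose edges at labelled vertices whose ends are well connected to a tangle (Claim 1). Both labels are handled together, and disjointness is automatic.
2. By repeated use of Menger's theorem, we join these ends to the top of a subgrid (Claim 2). This is a form of the rooted grid theorem of Marx, Seymour and Wollan [5], which we prove rather than quote.
3. By the pigeonhole principle, we put the resulting paths in series (Lemma 3).

For planar $H$, necessity comes from one construction. Section 6 describes the case missing from the multi-label statement in [1].

Several ingredients are borrowed. Obtaining a tangle from a minimal counterexample is standard [7, 10, 1], and free sets come from [9]. Finding an untouched subgrid by counting appears in [5, 2]. Superimposing copies of a drawing comes from [8]. Joining two paths along the top row, and the use of $K_{3,3}$, appear in [1].

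### Quoted results

Besides Menger's theorem and elementary facts about plane graphs, we use two classical theorems about unlabelled graphs. Both are also used in [1].

A *model* of $J$ in $G$ consists of disjoint connected *branch sets* in $G$, one for each vertex of $J$, and, for each edge of $J$, an edge of $G$ joining the corresponding branch sets. A *row* or *column* of a grid model is the union of the branch sets in a row or column of the grid.

A *separation* of $G$ is a pair $(G_1,G_2)$ of edge-disjoint subgraphs with union $G$. Its *order* is $|V(G_1\cap G_2)|$. A *tangle of order $\theta$* is a set of separations of order less than $\theta$ such that:

- it contains $(G_1,G_2)$ or $(G_2,G_1)$ for every separation of order less than $\theta$;
- no three first sides have union $G$, and no first side contains all vertices of $G$.

**Theorem A** (grid theorem [8, 9], as stated in [5, 1.1]). *For every $n$ and every sufficiently large $\theta$ the following holds. If $\mathcal T$ is a tangle of order $\theta$ in $G$, then $G$ has a model of the $n\times n$ grid such that no $(G_1,G_2)\in\mathcal T$ of order less than $n$ has a column contained in $V(G_1)$.*

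**Theorem B** ([8]). *The expansions of an unlabelled non-planar graph do not have the Erdős–Pósa property.*

## 2. A grid with a coloured matching

In a *coloured graph* some edges are red and some are blue. An edge may have both colours or neither. A model is *coloured* if it represents red edges by red edges and blue edges by blue edges. The composition of two coloured models is a coloured model.

A *pattern* is a coloured graph $J$ drawn in a closed disc, with distinct vertices $u_1,\dots,u_{2r}$ in this order on the boundary, whose coloured edges are
$$u_1u_2,\ u_3u_4,\ \dots,\ u_{2r-1}u_{2r}.$$
For some $p$ with $0\le p\le r$, the first $p$ of these are red only and the rest are blue only.

**Lemma 3.** *For every pattern $J$ there are integers $g\ge2$ and $s\ge 4$, with $4\mid s$, such that the following holds. Let $\Gamma$ be a grid with more than $g$ rows and with columns $0,1,\dots,(s+1)g$. Call the top vertices of columns $g,2g,\dots,sg$ its terminals. Add to $\Gamma$ any perfect matching on the terminals that consists of $s/4$ red edges and $s/4$ blue edges. The resulting graph has a coloured model of $J$.*

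*Proof.* Let $J_0$ be $J$ without its coloured edges. The usual drawing of a planar graph in a grid gives an integer $g\ge 2$ with the following property.

> $(*)$ Take a grid with at least $g$ rows and columns. Let $t_1,\dots,t_{2r}$ lie in this order, or its reverse, on the top row, at distance at least $g$ from each other and from the ends of the row. Then the grid has a model of $J_0$ with each $t_i$ in the branch set of $u_i$.

To see this, draw $J_0$ with polygonal edges in a square, with the $u_i$ in order on the top side. Put small disjoint boxes around the vertices. Outside the boxes, the edges are arcs at positive distance from each other. Lay a sufficiently fine $g\times g$ grid over the square, take the grid points in each box, and trace each arc by a nearby grid path. This gives a model in which the branch sets of the $u_i$ contain top vertices $t'_i$, in order. Any grid as in $(*)$ can be contracted to this one, with $t_i$ becoming $t_i'$, by merging consecutive rows and consecutive columns and reflecting if necessary.

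Now put $m=\max(r,1)$, $N=64m$ and $s=8N^2$. Divide the top row of $\Gamma$ into $N$ disjoint subpaths, called *intervals*, each with $8N$ terminals. We construct $2m$ red and $2m$ blue *handles*, one at a time. A handle is a path that contains an edge of its colour and whose ends are two terminals in one interval. Each handle will have all its vertices in at most two intervals, which no other handle uses.

At any step fewer than $8m$ intervals have been used, and they contain fewer than $8m\cdot8N=N^2$ terminals. So more than $N^2$ of the $2N^2$ matching edges of the desired colour have both ends in unused intervals. Two of these edges, $e$ and $e'$, join the same pair of intervals $I,I'$. If $I=I'$, take $e$ as the handle. Otherwise take $e$, $e'$ and the subpath of $I'$ between their ends.

Order the handles by the intervals containing their ends. One colour occurs at least $m$ times among the first $2m$ handles. The other colour then occurs at least $m$ times among the last $2m$. So, reading in a suitable direction, we can select $p$ red handles followed by $r-p$ blue ones.

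Extend both ends of each selected handle down to the second row, and call the new ends $t_1,\dots,t_{2r}$ in that order. Apply $(*)$ to $\Gamma$ minus its top row. The handles supply the coloured edges missing from this model of $J_0$. ∎

## 3. Packing and covering

**Proposition 4.** *For every pattern $J$ there is an integer $\theta$ such that the following holds. Let $G$ be a coloured graph with no coloured model of $J$. Let $\mathcal F$ be a non-empty family of 2-connected subgraphs of $G$, each containing a red edge and a blue edge. Then*
$$\tau(\mathcal F)\le\theta\,(4\nu(\mathcal F)-1).$$

*Proof.* Take $g$ and $s$ from Lemma 3. Put $b=(s+1)g+1$ and $n=(s^2+1)b$, and let $\theta\ge n$ be large enough for Theorem A. Suppose that $\mathcal F$ is a counterexample in $G$ with as few members as possible. Then $\tau(\mathcal F)>3\theta$. We shall find a coloured model of $J$.

**The tangle.** For $A\subseteq V(G)$, let the *boundary* $\partial A$ be the set of vertices of $A$ with a neighbour outside $A$. The sets $\partial(A\cap B)$ and $\partial(A\cup B)$ lie in $\partial A\cup\partial B$, and their intersection lies in $\partial A\cap\partial B$. Hence
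$$|\partial(A\cap B)|+|\partial(A\cup B)|\le|\partial A|+|\partial B|.\tag{1}$$

Call $A$ *small* if $|\partial A|<\theta$ and no member of $\mathcal F$ lies inside $A$. A member that avoids $\partial A$ either lies inside $A$ or avoids $A$. Since $\tau(\mathcal F)>3\theta$, this gives the first of the following two facts.

> **(a)** For any three small sets, some member avoids all three.
>
> **(b)** If $|\partial A|<\theta$ and some member avoids $A$, then $A$ is small.

If (b) failed, the members inside $A$ and the members avoiding $A$ would form non-empty proper subfamilies $\mathcal F_1,\mathcal F_2$ with $\nu(\mathcal F_1)+\nu(\mathcal F_2)\le\nu(\mathcal F)$. Minimality would then give the contradiction
$$\tau(\mathcal F)\le\tau(\mathcal F_1)+\tau(\mathcal F_2)+|\partial A|\le\theta(4\nu(\mathcal F)-1).$$

It follows that every set of fewer than $\theta$ vertices is small. So are the union and the intersection of two small sets, whenever their boundaries have fewer than $\theta$ vertices.

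Let $(G_1,G_2)$ be a separation of order less than $\theta$. Some member avoids $G_1\cap G_2$, and hence avoids $G_1$ or $G_2$. By (b), $V(G_1)$ or $V(G_2)$ is small. By (a), those separations for which $V(G_1)$ is small therefore form a tangle of order $\theta$. Fix the $n\times n$ grid model that Theorem A gives for this tangle.

Call $Z\subseteq V(G)$ *free* if $|\partial A|\ge|Z|$ for every small set $A\supseteq Z$.

**Claim 1.** *Let $Z$ be free, with $z=|Z|\le s-2$. Then there is $M\in\mathcal F$ such that, for every edge $xy$ of $M$, the set $Z\cup\{x,y\}$ is free and has size $z+2$.*

*Proof.* Let $\mathcal A$ be the family of small sets $A\supseteq Z$ with $|\partial A|\le z+1$. Call its inclusion-maximal sets *petals*. For $A,B\in\mathcal A$, both $A\cap B$ and $A\cup B$ are small, by (1) and since $2z+2<\theta$. As $Z$ is free, $|\partial(A\cap B)|\ge z$.

Choose $K\in\mathcal A$ maximal subject to $|\partial K|=z$. This is possible because $Z$ itself qualifies. For a petal $A$, (1) gives $|\partial(A\cup K)|\le z+1$, so $K\subseteq A$. For distinct petals $A$ and $B$, maximality gives $|\partial(A\cup B)|\ge z+2$. Then $|\partial(A\cap B)|\le z$ by (1), and so $A\cap B=K$.

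Each vertex of $\partial K$ has a neighbour outside $K$, and that neighbour lies in at most one petal. So each vertex of $\partial K$ lies in the boundary of all petals but at most one. Thus at most $z$ petals $A$ have $\partial K\not\subseteq\partial A$. Let $Y$ be the union of $\partial K$ and the boundaries of these exceptional petals. Then $|Y|\le z+z(z+1)<\theta$, and
$$|\partial A\setminus Y|\le1\quad\text{for every petal }A.$$

Take $M\in\mathcal F$ avoiding $Y$, and let $xy$ be an edge of $M$. Suppose that a petal $A$ contains $x$ and $y$. As $M$ is 2-connected and has at most one vertex in $\partial A$, the graph $M-\partial A$ is connected and contains $x$ or $y$. Hence $M$ lies inside $A$, which is impossible because $A$ is small.

So every small set containing $Z\cup\{x,y\}$ has at least $z+2$ boundary vertices. This applies to $Z\cup\{x,y\}$ itself, which therefore has size $z+2$ and is free. ∎

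Starting from the empty set, apply Claim 1 a total of $s/2$ times. We obtain a matching of $s/4$ red edges and $s/4$ blue edges whose set of ends $Z$ is free.

**Claim 2.** *There are a subgrid $\Gamma$ as in Lemma 3 and $s$ disjoint paths from $Z$ to the branch sets of its $s$ terminals, one path to each, that meet the branch sets of $\Gamma$ only in their last vertices.*

*Proof.* If $W$ is a non-empty union of columns, there are $s$ disjoint $Z$–$W$ paths, each meeting $W$ only in its last vertex. Otherwise Menger's theorem gives a separation $(G_1,G_2)$ of order less than $s$ with $Z\subseteq V(G_1)$ and $W\subseteq V(G_2)$. But $V(G_1)$ is not small because $Z$ is free, and $V(G_2)$ is not small by the choice of the grid model.

Perform $s$ rounds, starting with all columns unmarked. In round $i$, let $W$ be the union of the unmarked columns. Choose a set $\mathcal P_i$ of $s$ paths as above, and mark the columns in which they end.

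At most $s^2$ columns are marked in total, so some $b$ consecutive columns are never marked. These avoid all the chosen paths, and in particular they avoid $Z$. Let $\Gamma$ be the subgrid formed by these $b$ columns without the first $s$ rows. It has $n-s>g$ rows. Let $U$ be the union of its branch sets.

In the branch set of each terminal, choose a vertex with a neighbour in the branch set directly above. Let $R$ be the set of these $s$ vertices, and put $G'=G-(U\setminus R)$.

Let $X$ be any set of fewer than $s$ vertices. Different rounds mark different columns, so $X$ misses all columns marked in some round $i$. It also misses:

- some path of $\mathcal P_i$;
- one of the first $s$ rows;
- the column containing some vertex $t\in R$.

Follow this path from $Z$ to its marked column, that column to the row, the row to the column of $t$, and that column down to $t$. This is a walk from $Z$ to $R$ in $G'-X$. By Menger's theorem, $G'$ has $s$ disjoint $Z$–$R$ paths. ∎

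Add each path from Claim 2 to the branch set in which it ends. The matching on $Z$ now represents a perfect matching on the terminals of $\Gamma$, with $s/4$ red edges and $s/4$ blue edges. By Lemma 3, $G$ has a coloured model of $J$. This contradiction proves Proposition 4. ∎

## 4. Sufficiency in Theorem 2

Let $H$ be segregated, with outer cycle $C$ and word $\alpha^p\beta^q$, and let $k\ge1$.

Form a plane coloured graph $H^+$ as follows. Replace each labelled vertex $v$, of degree $d$, by a path $P_v$ running along $C$. Attach the $d$ edges at $v$, in their order around $v$, to distinct vertices $x_1,\dots,x_d$ along $P_v$, with the two edges of $C$ at its ends. Between $x_i$ and $x_{i+1}$ put one coloured edge for each letter of the $i$th list at $v$, in order: red for $\alpha$ and blue for $\beta$. Insert uncoloured edges in $P_v$ so that the coloured edges are disjoint.

The red and blue edges of $H^+$ lie in two disjoint arcs of its outer cycle. So $H^+$ can be drawn in a square with its red edges on the top side and its blue edges on the bottom side. Place $k$ disjoint copies of this square side by side in a rectangle of the same height. The result is a pattern $J$.

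Let $G$ be a labelled graph. Colour an edge red if it has an end labelled $\alpha$, and blue if it has an end labelled $\beta$. If $\alpha$ does not occur in $H$, colour every edge red instead, and do likewise for $\beta$ and blue. Now every $H$-expansion in $G$ is 2-connected and contains a red edge and a blue edge.

Every coloured model of $H^+$ in $G$ contains an $H$-expansion. To see this, take a spanning tree of each branch set. For labelled $v$, let $T_v$ consist of the trees and edges representing $P_v$. The path in $T_v$ between two links contains the representatives of all edges between $x_i$ and $x_{i+1}$, for some $i$. It therefore contains every label in $\ell(v)$. So (L) holds, and it remains only to prune leaves.

Hence, if $G$ has no $k$ disjoint $H$-expansions, it has no coloured model of $J$. By Proposition 4, at most $4\theta k$ vertices meet all $H$-expansions, where $\theta$ depends only on $H$ and $k$. ∎

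## 5. Necessity in Theorem 2

Suppose that the $H$-expansions have the Erdős–Pósa property. In a host graph whose vertices each carry all the labels of $H$, condition (L) is automatic. So $H$ is planar by Theorem B.

**The host graph.** Take a polygonal plane drawing $\Delta$ of $H$ with no horizontal segment. A *peak* is a bend from which both segments go downwards. By inserting zigzags, arrange that each edge $uv$, read from $u$ to $v$, has one designated peak for each label of $u$, followed by one for each label of $v$. Let $\Pi$ be the set of designated peaks, and let $c$ be the number of segments of $\Delta$.

Fix a small $\varepsilon>0$. Superimpose $h$ distinct horizontal translates of $\Delta$, by amounts in $[0,\varepsilon]$. Making all segment ends and all crossings into vertices gives a plane graph $G$. For $w\in\Pi$, let $S_w$ be the set of translates of $w$, and give these vertices the label for which $w$ was designated. Use no other labels.

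For small enough $\varepsilon$, the sets $S_w$ are disjoint and $G$ does not enter the region just above $S_w$. So we can add, for each $w$, a vertex $a_w$ adjacent to all of $S_w$, and obtain a plane graph $G^*$.

Each translate is an $H$-expansion: choose the link for $uv$ after the peaks for $u$ and before those for $v$. A horizontal line meets $\Delta$ in at most $c$ points, so each vertex of $G$ lies in at most $c$ translates. Thus at least $h/c$ vertices are needed to meet all $H$-expansions.

For large $h$, the Erdős–Pósa property therefore gives more than $2\cdot2^{|\Pi|}$ disjoint $H$-expansions in $G$. Three of them, $M$, $M'$ and $M''$, meet exactly the same sets $S_w$, say those with $w\in\Pi'$.

**The labels of $M$.** We have $|\Pi'|\le2$, since otherwise $M,M',M''$ and three of the vertices $a_w$ would give a $K_{3,3}$ minor of $G^*$.

The vertices of $M'$ and the $a_w$ with $w\in\Pi'$ span a connected subgraph of $G^*$ disjoint from $M$. So they lie in one face of $M$. As $M$ is 2-connected, this face is bounded by a cycle $D$. Every labelled vertex of $M$ is adjacent to one of these $a_w$, and so lies on $D$.

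At most two labels occur on $D$. They cannot occur in the cyclic order $\alpha,\beta,\alpha,\beta$, because the two vertices $a_w$ would then give two disjoint paths through the face with alternating ends. So the labels along $D$ form a cyclic word $\alpha^p\beta^q$.

**From $M$ to $H$.** Contracting the trees $T_v$ of $M$ gives a plane embedding of $H$ in which $D$ becomes the boundary walk of a face. Take this face as the outer one. Since $H$ is 2-connected, its boundary walk is a cycle $C$. Hence $D$ meets each $T_v$ in a path or not at all.

Let $v$ be a labelled vertex of degree $d$. Then $T_v$ contains a labelled vertex, so $Q=D\cap T_v$ is a non-empty path and $v\in V(C)$. For each link at $T_v$, take the vertex of $Q$ nearest in $T_v$ to the end of that link. Number the links so that these vertices $x_1,\dots,x_d$, which need not be distinct, occur in order along $D$.

The path in $T_v$ between links $i$ and $i+1$ meets $D$ only within $x_iQx_{i+1}$. By (L), this subpath contains every label of $v$. Choose one occurrence of each label, and take their order along $D$ as the $i$th list at $v$.

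The resulting cyclic word arises from $\alpha^p\beta^q$ by deleting letters and repeating letters in place, so it has the same form. Thus $H$ is segregated. This completes the proof of Theorem 2, and hence of Theorem 1. ∎

## 6. Vertices with two labels

Section 5 of [1] (arXiv version) also states a multi-label characterisation. There, a vertex with two labels must have degree 2 and be a common end of the two paths covering $C$. Such graphs are segregated, so the sufficiency part of that statement follows from Theorem 2.

The necessity part needs one more case. Each list with two labels forces a change of letter, and a cyclic word $\alpha^p\beta^q$ has at most two changes. This allows up to two doubly-labelled vertices of degree 2. It also allows a single doubly-labelled vertex of degree 3, with lists $\alpha\beta$ and $\beta\alpha$, provided all other labelled vertices carry only $\alpha$.

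For example, $K_4$ with one vertex labelled $\{\alpha,\beta\}$ and no other labels is segregated. Its expansions therefore have the Erdős–Pósa property, although the condition in [1] excludes it. Theorem 1 is unaffected.
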